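\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}

\title{Sums of squares on the hypercube by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a polynomial nonnegative on a finite set $X\subset\RR^n$. Blekherman, Gouveia and Pfeiffer used the Hilbert function of $X$ to bound the degree needed to write $p$ as a sum of squares of rational functions, and they proved that their bound is attained by a quadratic on $\{0,1\}^n$. We give short, self-contained proofs of both results. The upper bound comes from one homogeneous linear system, and a single square turns out to be enough. The lower bound comes from an induction that looks at one transposition at a time, with no representation theory and no computation of eigenvalues. We also recover their lower bound for Hilbert's 17th problem, with an explicit quartic.
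\end{abstract}

\maketitle

\section{Introduction}

A standard way to explain why a polynomial $p$ is nonnegative on a set $X\subseteq\RR^n$ is to exhibit a sum of squares $h$ for which $ph$ agrees on $X$ with another sum of squares. For $X=\RR^n$ this is the subject of Hilbert's 17th problem. For the hypercube $C=\{0,1\}^n$ it extends the certificates behind semidefinite relaxations of problems such as MAXCUT. In both cases the cost of finding the multiplier $h$ is governed by its degree.

The main result of Blekherman, Gouveia and Pfeiffer \cite{BGP} has two halves: an upper bound on this degree for every finite set, and a matching lower bound on $C$. They prove the first by separating convex cones and the second with the representation theory of the symmetric group. We prove both from elementary linear algebra. The most advanced tool we use is the spectral theorem for real symmetric matrices.

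\subsection{Background, Main Results and Earlier Proofs.}
Write $\RR[X]$ for the ring of polynomial functions on $X$. The \emph{degree} of such a function is the least degree of a polynomial representing it. The functions of degree at most $d$ form a vector space $\RR[X]_{\le d}$, whose dimension is the \emph{Hilbert function} $H_X(d)$. We use the terminology of \cite{BGP}. A function is \emph{$d$-sos} if it is a sum of squares of elements of $\RR[X]_{\le d}$. A function $p$ is \emph{$(d_1,d_2)$-rsos} if $ph$ is $d_2$-sos for some non-zero $d_1$-sos function $h$. For $p\in\RR[X]_{\le 2s}$, the term \emph{$k$-rsos} abbreviates $(k-s,k)$-rsos.

The upper bound is \cite[Theorem 1.1]{BGP}. We obtain it in a stronger form, in which both sums of squares have just one term.

\begin{theorem}\label{thm:upper}
Let $X\subset\RR^n$ be finite, and let $k,s\ge0$ be integers with
$$H_X(k+s)+H_X(k)>H_X(2k+2s).$$
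For every $p\in\RR[X]_{\le 2s}$ nonnegative on $X$ there are $a\in\RR[X]_{\le k+s}$ and a non-zero $b\in\RR[X]_{\le k}$ with $pb^2=a^2$. In particular, $p$ is $(k+s)$-rsos.
\end{theorem}

It follows that nonnegative quadratics on $C$ are $(\lfloor n/2\rfloor+1)$-rsos. The lower bound, \cite[Theorem 1.2]{BGP}, says that this cannot be improved. For $x\in C$ put $|x|=x_1+\dots+x_n$.

\begin{theorem}\label{thm:lower}
For $n\ge2$ and $k=\lfloor n/2\rfloor$, the nonnegative function $(|x|-k)(|x|-k-1)$ on $C$ is not $k$-rsos.
\end{theorem}

We also prove the general lower bound for symmetric functions \cite[Theorem 3.4]{BGP}, as Corollary \ref{cor:odd}, and the application to Hilbert's 17th problem \cite[Theorem 4.1]{BGP}, as Theorem \ref{thm:global}. We do not treat the variants of the upper bound with strictly positive multipliers \cite[Section 2.1]{BGP}.

The original proof of Theorem \ref{thm:upper} uses a closedness lemma to make $p$ strictly positive, separates two cones by a linear functional, expands the functional in a basis of point evaluations, and counts the signs of the coefficients. We keep only the basis of point evaluations, and interpolate $\sqrt p$ at those points by a quotient $a/b$. Finding $a$ and $b$ by counting unknowns is the classical method of rational interpolation. A similar count for Boolean functions appears in \cite{CM}.

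The original proof of Theorem \ref{thm:lower} decomposes $\RR[C]$ into Specht modules, using Young's rule and an injectivity theorem of Stanley, and then compares orders of divisibility by $k-|x|$. We go instead through a positivity statement for averaged squares, Proposition \ref{prop:pos}. That statement is due to Grigoriev \cite{Grigoriev}, and its central case was found independently by Laurent \cite{Laurent}. Passing from it to multipliers takes a few lines, and we claim no novelty for this step; see \cite{DS} for a related use of averaged squares. The difficulty lies in the proposition, so we prove it in full.

Several proofs of the proposition, or of its central case, are known. Those in \cite{GHP,Laurent} compute eigenvalues in the Johnson scheme. Lee, Prakash, de Wolf and Yuen \cite{LPWY} derive it from a structure theorem of Blekherman, which rests on the decomposition of $\RR[C]$ into irreducibles. Potechin \cite{Potechin} combines a representation-theoretic reduction with conditioning on a set of coordinates. Kunisky and Moore \cite{KM} use representation theory to find the whole spectrum, and confirm a recursion from $n-2$ to $n$ observed by Laurent. Closest to our argument is the elementary proof of Kurpisz, Lepp\"anen and Mastrolilli \cite{KLM}. They use symmetry to describe the possible forms of the eigenvectors, and then analyze the resulting families of univariate polynomials.

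Thus the ideas of permuting eigenvectors, conditioning on coordinates and passing from $n$ to $n-2$ all have precedents. What we believe to be new is the observation that the eigenvectors need not be described at all. Induction shows that an eigenvector with a negative eigenvalue would be fixed by every transposition, and for symmetric functions positivity is immediate.

\section{Upper Bound by Interpolation}

To find a multiplier we solve the equation $a=\sqrt p\,b$, which is linear in $(a,b)$, on just enough points to force $a^2=pb^2$ everywhere.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The evaluations at points of $X$ span the dual of $\RR[X]_{\le 2k+2s}$. Choose $Y\subseteq X$ whose evaluations form a basis, so that $Y$ has $H_X(2k+2s)$ points. Consider the homogeneous linear system
$$a(y)=\sqrt{p(y)}\;b(y)\qquad(y\in Y)$$
in the unknown pair $(a,b)\in\RR[X]_{\le k+s}\times\RR[X]_{\le k}$. By hypothesis it has more unknowns than equations, so it has a solution $(a,b)\ne(0,0)$. The function $a^2-pb^2$ lies in $\RR[X]_{\le 2k+2s}$ and vanishes on $Y$, so it is zero by the choice of $Y$. Finally $b\neq0$, because $b=0$ would give $a^2=0$ and hence $a=0$.
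\end{proof}

\begin{corollary}\label{cor:cube}
Every nonnegative $p\in\RR[C]_{\le2}$ is $(\lfloor n/2\rfloor+1)$-rsos.
\end{corollary}

\begin{proof}
The squarefree monomials of degree at most $d$ form a basis of $\RR[C]_{\le d}$, so $H_C(d)=\sum_{i\le d}\binom ni$. For $k=\lfloor n/2\rfloor$ we get
$$H_C(k+1)+H_C(k)>H_C(n-k-1)+H_C(k)=2^n\ge H_C(2k+2),$$
and Theorem \ref{thm:upper} applies with $s=1$.
\end{proof}

\section{Lower Bound by Transpositions}

In this section we average functions over the \emph{levels} $\{x:|x|=m\}$ of the hypercube and interpolate the averages by a polynomial in one variable. We show that for a square of low degree this polynomial stays nonnegative between the middle levels. The polynomial $(z-k)(z-k-1)$ does not, and the lower bound will follow.

Since the dimension varies, we write $C_n=\{0,1\}^n$, with $C_0$ a single point. A function is \emph{symmetric} if it is unchanged by all permutations of the variables, or equivalently if it is constant on each level.

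\subsection{Averaging over levels}
For $f\in\RR[C_n]$, let $A_nf\in\RR[z]$ be the polynomial of degree at most $n$ whose value at each $m\in\{0,\dots,n\}$ is the mean of $f$ on level $m$. This is the symmetrization of Minsky and Papert \cite{MP}. It is linear in $f$, and permuting the variables of $f$ does not change it.

\begin{lemma}\label{lem:avg}
Let $f\in\RR[C_n]$.
\begin{enumerate}
\item[(a)] $\deg A_nf\le\deg f$.
\item[(b)] If $F\in\RR[z]$ and $\deg F+\deg f\le n$, then $A_n\bigl(F(|x|)f\bigr)=F\cdot A_nf$.
\item[(c)] If $i\ne j$ and $u$ is a function of the $n-2$ variables other than $x_i,x_j$, then
$$A_n\bigl((x_i-x_j)^2u\bigr)(z)=\frac{2z(n-z)}{n(n-1)}\,(A_{n-2}u)(z-1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The map $A_n$ sends a squarefree monomial of degree $r$ to $\binom zr/\binom nr$, which gives (a). In (b) and (c) both sides have degree at most $n$, so it is enough to compare them at $z=m\in\{0,\dots,n\}$. For (b), note that $F(|x|)$ is constant on level $m$. In (c), both sides vanish if $m$ is $0$ or $n$. Otherwise a uniformly random point of level $m$ has $x_i\ne x_j$ with probability $\frac{2m(n-m)}{n(n-1)}$, and given this event its other coordinates are uniform on level $m-1$ of $C_{n-2}$.
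\end{proof}

\subsection{Averages of squares}
We now prove Grigoriev's positivity statement.

\begin{proposition}\label{prop:pos}
Let $d$ be an integer with $0\le d\le n/2$, and let $z$ be a real number with $d-1\le z\le n-d+1$. Then $A_n(g^2)(z)\ge0$ for all $g\in\RR[C_n]_{\le d}$.
\end{proposition}

\begin{proof}
We use induction on $d$, for all $n$ and $z$ at once. If $d=0$ then $g$ is constant and the claim is clear. Let $d\ge1$, so that $0\le z\le n$, and consider the quadratic form $Q(g)=A_n(g^2)(z)$ on $\RR[C_n]_{\le d}$. We first check that $Q(g)\ge0$ in two cases.

\smallskip
\emph{Case 1: $g$ is symmetric.} Then $g=G(|x|)$, where $G=A_ng$ has degree at most $d$. As $2d\le n$, Lemma \ref{lem:avg}(b) gives $Q(g)=G(z)^2\ge0$.

\smallskip
\emph{Case 2: $\tau g=-g$ for some transposition $\tau=(i\;j)$.} In the squarefree expansion of $g$, the monomials containing both or neither of $x_i,x_j$ have coefficient zero, and the others come in pairs with opposite coefficients. So $g=(x_i-x_j)u$, where $u$ has degree at most $d-1$ and involves only the other $n-2$ variables. The triple $(n-2,d-1,z-1)$ again satisfies the hypotheses. By Lemma \ref{lem:avg}(c) and induction,
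$$Q(g)=\frac{2z(n-z)}{n(n-1)}\,A_{n-2}(u^2)(z-1)\ge0.$$

Now write $Q(g)=\langle Mg,g\rangle$, where $M$ is self-adjoint on $\RR[C_n]_{\le d}$ for the inner product $\langle f,g\rangle=\sum_{v\in C_n}f(v)g(v)$. Transpositions preserve both $Q$ and the inner product, so they commute with $M$. If $Q$ takes a negative value, then $Mg=\lambda g$ for some $g\ne0$ and $\lambda<0$. For any transposition $\tau$, the function $w=g-\tau g$ satisfies $\tau w=-w$ and $Mw=\lambda w$. Case 2 gives
$$0\le Q(w)=\lambda\langle w,w\rangle,$$
so $w=0$. Hence $g$ is fixed by every transposition and is symmetric. But $Q(g)=\lambda\langle g,g\rangle<0$, contrary to Case 1.
\end{proof}

\subsection{Multipliers of symmetric functions}
The proposition rules out multipliers of low degree whenever the underlying univariate polynomial is negative near the middle of the cube.

\begin{theorem}\label{thm:general}
Let $d$ be an integer with $0\le d\le n/2$, and let $F\in\RR[z]$ be negative at some point of $J=[d-1,n-d+1]$. If $d_1,d_2\le d$ and $\deg F+2d_1\le n$, then $F(|x|)$ is not $(d_1,d_2)$-rsos on $C_n$.
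\end{theorem}

\begin{proof}
Suppose that $F(|x|)h=g$, where $h$ is $d_1$-sos and $g$ is $d_2$-sos. By Lemma \ref{lem:avg}(b),
$$F\cdot A_nh=A_ng.$$
Both $A_nh$ and $A_ng$ are nonnegative on $J$ by Proposition \ref{prop:pos}. So $A_nh$ vanishes at the infinitely many points of $J$ where $F<0$, and is the zero polynomial. Thus the nonnegative function $h$ has mean zero on every level, and $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The polynomial $F=(z-k)(z-k-1)$ is nonnegative at the integers and negative at $k+\frac12\in[k-1,n-k+1]$. Take $d=d_2=k$ and $d_1=k-1$ in Theorem \ref{thm:general}, noting that $\deg F+2d_1=2k\le n$.
\end{proof}

The general lower bound of \cite{BGP} is phrased in terms of divisibility. The function $\ell=t-|x|$ \emph{properly divides} a non-zero $f$ \emph{to order $c$} if $c$ is the largest integer for which $f=\ell^cq$ with $\deg q=\deg f-c$.

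\begin{corollary}\label{cor:odd}
Let $t\le n/2$ be a nonnegative integer, and let $f\in\RR[C_n]_{\le t}$ be a symmetric function which $\ell=t-|x|$ properly divides to odd order. If $d_1,d_2\le t$ and $d_1\le(n-\deg f)/2$, then $f$ is not $(d_1,d_2)$-rsos.
\end{corollary}

\begin{proof}
Put $F=A_nf$. Then $f=F(|x|)$, and $\deg F=\deg f$ by Lemma \ref{lem:avg}(a). If $f=\ell^cq$ with $\deg q=\deg f-c$, then $F=(t-z)^cA_nq$ by Lemma \ref{lem:avg}(b). Conversely, if $F=(t-z)^cG$, then $f=\ell^cG(|x|)$, and $G(|x|)$ has degree at most, hence exactly, $\deg f-c$. So the order of divisibility is the multiplicity of $t$ as a root of $F$. Since it is odd, $F$ changes sign at $t$, an interior point of $[t-1,n-t+1]$. Theorem \ref{thm:general} with $d=t$ finishes the proof.
\end{proof}

\section{Applications}

We close with the two applications considered in \cite{BGP}, one to combinatorial optimization and one to polynomials on $\RR^n$.

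\subsection{Cuts in the complete graph}
Let $n=2k+1\ge3$. A point $x\in C$ splits the vertices of $K_n$ into two classes with $|x|(n-|x|)$ edges between them, and
$$k(k+1)-|x|(n-|x|)=(|x|-k)(|x|-k-1).$$
By Theorem \ref{thm:lower}, the sharp bound $k(k+1)$ on the size of a cut has no $k$-rsos certificate. The case of a constant multiplier is Laurent's theorem \cite{Laurent}. By Corollary \ref{cor:cube}, one more degree suffices for every nonnegative quadratic. It is now known that at this degree no multiplier is needed on the hypercube \cite{FSP,STKI}.

\subsection{An explicit quartic with large multipliers}
The shape of the next polynomial and the idea of translating the cube are taken from \cite[Theorem 4.1]{BGP}, where the constants are left unspecified. Theorem \ref{thm:general} lets us name them.

\begin{theorem}\label{thm:global}
Let $n\ge4$, $k=\lfloor n/2\rfloor$ and $\sigma=x_1+\dots+x_n$. The quartic
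$$p=(\sigma-k)(\sigma-k-1)+\frac18+8n\sum_{i=1}^n(x_i^2-x_i)^2$$
is nonnegative on $\RR^n$ and is not $k$-rsos in $\RR[x_1,\dots,x_n]$.
\end{theorem}

\begin{proof}
Given $x\in\RR^n$, let $v$ be a nearest point of $C$ and put $\delta=\bigl|\sum_i(x_i-v_i)\bigr|$. We have $|x_i^2-x_i|\ge|x_i-v_i|/2$, so by the Cauchy--Schwarz inequality the last term of $p$ is at least $2\delta^2$. The first term is negative only when $k<\sigma<k+1$. In that case its absolute value is at most the distance from $\sigma$ to the integers, which is at most $\delta$. Hence
$$p(x)\ge-\delta+\tfrac18+2\delta^2=2\bigl(\delta-\tfrac14\bigr)^2\ge0.$$

On $C$ we have $p=F(|x|)$ with $F=(z-k)(z-k-1)+\frac18$, and $F(k+\frac12)=-\frac18$. By Theorem \ref{thm:general} with $d=k$, the restriction of $p$ to $C$ is not $(k-2,k)$-rsos.

Suppose that $p\sum_ib_i^2=\sum_ja_j^2$ as polynomials, with $\deg a_j\le k$, $\deg b_i\le k-2$ and $b_1\neq0$. The $b_i$ might all vanish on $C$, so we choose $w\in\RR^n$ with $b_1(w)\ne0$ and expand
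$$a_j(x+\varepsilon w)=\sum_m\varepsilon^ma_{jm}(x),\qquad b_i(x+\varepsilon w)=\sum_m\varepsilon^mb_{im}(x).$$
Here $\deg a_{jm}\le k$ and $\deg b_{im}\le k-2$. Since $\sum_mb_{1m}(0)=b_1(w)\ne0$, there is a least $m$ for which some $a_{jm}$ or $b_{im}$ is not identically zero on $C$. Evaluating the identity at $x+\varepsilon w$ for $x\in C$ and comparing coefficients of $\varepsilon^{2m}$ gives
$$p\sum_ib_{im}^2=\sum_ja_{jm}^2\quad\text{on }C.$$
If every $b_{im}$ vanished on $C$ then so would every $a_{jm}$, against the choice of $m$. So $p$ is $(k-2,k)$-rsos on $C$, a contradiction.
\end{proof}

\end{document}
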